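\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\arabic{section}.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1}\ }
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\GLO{\mathrm{GLO}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\OO{\mathrm O}
\def\Gms{\mathrm{Gms}}
\def\Gr{\mathrm{Gr}}
\def\fin{\mathrm{fin}}
\def\rk{\operatorname{rk}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\frB{\mathfrak B}
\def\frh{\mathfrak h}
\def\frs{\mathfrak s}
\def\frn{\mathfrak n}
\def\frsl{\mathfrak{sl}}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cD{\mathcal D}
\def\cX{\mathcal X}
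\def\la{\langle}
\def\ra{\rangle}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\kappa{\varkappa}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Proof{{\sc Proof.}\ }
\def\Endproof{\hfill$\square$\par\smallskip}

\begin{document}

\begin{center}
\Large\bf
Non-singular actions of the group of symmetries\\ of a Gaussian measure
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small Let $\GLO(\infty)$ be the group of linear transformations under which the standard Gaussian measure on $\R^\infty$ is quasi-invariant. We describe all ergodic non-singular actions of this group, up to measure preserving extensions. Every such action is a measure preserving extension of an explicit action built from finitely many Gaussian vectors and covectors and from an action of a finite-dimensional group of Euclidean motions. These data can be chosen canonically. In particular, an action either preserves a probability measure or has an infinite Grassmannian as a factor. This is an analog of the Nevo--Zimmer theorem, with no stationarity assumption. The main tool is a commutative semigroup of polymorphisms in the closure of the group.}

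\section{Introduction. Non-singular actions, Gaussian measures, and Gram matrices}

\punct{Non-singular actions.}
All measure spaces below are Lebesgue probability spaces. For such a space $X=(X,\mu)$, let $\Gms(X)$ be the group of invertible transformations, taken mod 0, that preserve the class of $\mu$. We write them on the right, $\xi\mapsto\xi g$, and $g'(\xi)$ is the Radon--Nikodym derivative. Put
$$
(gf)(\xi)=f(\xi g),\qquad T(g)f(\xi)=f(\xi g)\,g'(\xi)^{1/2}.
$$
The operators $T(g)$ are unitary in $L^2(X)$, and the strong operator topology makes $\Gms(X)$ a Polish group. An {\it action} of a topological group on $X$ is a continuous homomorphism to $\Gms(X)$. It depends only on the class of $\mu$.

A {\it factor map} $\pi:(X,\mu)\to(X_1,\mu_1)$ is an equivariant map that takes the class of $\mu$ to the class of $\mu_1$. We call $X$ a {\it measure preserving extension} of $X_1$ if $\mu$ can be chosen in its class so that
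$$
\pi_*\mu=\mu_1,\qquad g'(\xi)=g'(\pi(\xi))\quad\text{for all $g$}.
$$
Equivalently, the group permutes the conditional measures on the fibers of $\pi$. The measure preserving extensions of a point are the actions with an invariant probability measure in the given class.

\punct{The group $\GLO(\infty)$.}
Let $K=\OO(\infty)$ be the full orthogonal group of the real space $\ell_2$, with the strong operator topology. The group
$$G=\GLO(\infty)$$
consists of the operators $g=e^R\kappa$, where $\kappa\in K$ and $R$ is a symmetric Hilbert--Schmidt operator. It carries the product topology of the pairs $(R,\kappa)$, see Shale \cite{Sha}. By the Feldman--H\'ajek theorem, $x\mapsto xg$ is a non-singular transformation of $\R^\infty$ with the standard Gaussian measure. This gives an action of $G$, see \cite{Bog}, \cite{Ner-gauss}.

We embed $G_n=\SL(n,\R)$ in $G$ as the upper left corner and put $G_\fin=\bigcup G_n$. This subgroup is dense in $G$, because finite traceless matrices are dense among Hilbert--Schmidt matrices and $\bigcup\SO(n)$ is dense in $K$.

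\punct{Formulation of the problem.}
Neretin \cite{Ner-gauss} studied the Gaussian action of $G$ through its closure in the semigroup of polymorphisms. He proposed to study other non-singular actions of infinite-dimensional groups in the same way, see also \cite{Ner-train}. This program starts from a list of known examples. We ask what the complete list is: {\it which non-singular actions does $G$ have?}%
\footnote{The topology of $G$ matters. For the group $G_\fin$ alone, any product of measures with positive densities on $\R^\infty$ is quasi-invariant.}

Every orthogonal representation of $G$ gives a measure preserving action on the associated Gaussian space, and any action can be multiplied by such a one. So it is natural to look for a description modulo measure preserving extensions. This amounts to finding all possible sources of non-invariance of a measure. We solve the problem in this form. We do not classify the measure preserving extensions themselves.

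\punct{The spaces $\Gamma_C$.}
Fix integers $k,l\ge0$ and a real $k\times l$ matrix $C$ with $\|C\|<1$. Let $\Gamma_C$ be the space of $(k+l)\times\infty$ matrices
$$
z=\begin{pmatrix}x\\y\end{pmatrix},\qquad\text{where $x$ has $k$ rows and $y$ has $l$ rows}.
$$
We equip it with the measure $\gamma_C$ under which the columns are independent centered Gaussian vectors with covariance
$$
\Sigma=\begin{pmatrix}1&C\\C^t&1\end{pmatrix}.
$$
The group $G$ acts on $\Gamma_C$ by
$$
z\mapsto zg:=\begin{pmatrix}xg\\ y\,(g^t)^{-1}\end{pmatrix}.
$$
Indeed, in the coordinates $\Sigma^{-1/2}z$ this is a continuous homomorphism from $G$ to the group $\GLO$ of a standard Gaussian space. The action commutes with the transformations $z\mapsto oz$ from the compact group
$$
\OO_C=\{o\in\OO(k)\times\OO(l):\ o\Sigma o^t=\Sigma\}.
$$

For $l=0$ we denote the quotient $\OO(k)\backslash\Gamma_C$ by $\Gr_k$. For $k=0$ we denote $\OO(l)\backslash\Gamma_C$ by $\Gr^*_l$. These are Grassmannians: a point of $\Gr_k$ is determined by the linear span of the rows of $x$.

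\punct{The Gram cocycle.}
Let $S$ be the additive group of real symmetric matrices that are block diagonal, with blocks of sizes $k$ and $l$. Let $z_{[n]}$ be the matrix formed by the first $n$ columns of $z$, and put $M(z_{[n]})=z_{[n]}z_{[n]}^t$. For $g\in G_n$ define
\begin{equation}
\Delta(g,z)=M(z_{[n]}g)-M(z_{[n]}).
\label{eq:Delta}
\end{equation}
The block $x_{[n]}y_{[n]}^t$ is not changed by $g$, so $\Delta(g,z)\in S$. The value does not depend on $n$.

\begin{proposition}
\label{pr:Delta}
The map $g\mapsto\Delta(g,\cdot)$ extends to a map on $G$ that is continuous for convergence in measure. The extension vanishes on $K$ and satisfies
$\Delta(g_1g_2,z)=\Delta(g_1,z)+\Delta(g_2,zg_1)$.
\end{proposition}

\punct{The spaces $\cX(C,Y)$.}
The group $\OO_C$ acts on $S$ by $s\mapsto oso^t$. Consider the finite-dimensional motion group
$$
L_C=\OO_C\ltimes S.
$$
Let $L_C$ act non-singularly (on the left) on a space $(Y,\nu)$. We take $\nu$ to be $\OO_C$-invariant and write $\beta(s)$ for the transformation corresponding to $s\in S$. Then $G$ acts on $\Gamma_C\times Y$ by
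\begin{equation}
(z,\omega)g=\bigl(zg,\ \beta(\Delta(g,z))\,\omega\bigr).
\label{eq:model}
\end{equation}
This action commutes with the diagonal action of $\OO_C$. So $G$ acts on
$$
\cX(C,Y):=\OO_C\backslash(\Gamma_C\times Y).
$$
The Radon--Nikodym derivative is
\begin{equation}
g'(z,\omega)=\exp\bigl\{-\tfrac12\tr\Sigma^{-1}\Delta(g,z)\bigr\}\cdot\beta(\Delta(g,z))'(\omega).
\label{eq:RN}
\end{equation}

{\sc Example.} Let $k=1$, $l=0$, so $S=\R$. Every non-singular flow $Y$ gives an action of $G$ on $\R^\infty\times Y$. For the flow of translations of $\R$, formula (\ref{eq:RN}) shows that the infinite measure $d\gamma_C(z)\,e^{\omega/2}d\omega$ is invariant. \Endproof

\punct{Results of the paper.}
The spaces $\cX(C,Y)$ account for all actions.

\begin{theorem}
\label{th:main}
Every ergodic non-singular action of $\GLO(\infty)$ on a space $X$ is a measure preserving extension of some $\cX(C,Y)$. Here $k$ and $l$ are finite and $Y$ is an ergodic $L_C$-space.
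\end{theorem}

Thus, after a change of the measure within its class, the Radon--Nikodym derivative of any ergodic action is given by (\ref{eq:RN}).

\begin{theorem}
\label{th:unique}
{\rm a)} The numbers $k$, $l$ and the singular values of $C$ in Theorem {\rm\ref{th:main}} are determined by $X$.

{\rm b)} Fix such a $C$. Among the presentations of $X$ as a measure preserving extension there is a largest one, $X\to\cX(C,Y)$. Any other is its composition with the map $\cX(C,Y)\to\cX(C,Y_1)$ induced by a factor map of $L_C$-spaces $Y\to Y_1$.

{\rm c)} The space $\cX(C,Y)$ is ergodic if and only if $Y$ is. Two ergodic spaces $\cX(C,Y)$ and $\cX(C,Y_1)$ are isomorphic if and only if the $L_C$-spaces $Y$ and $Y_1$ are isomorphic.
\end{theorem}

\begin{corollary}
\label{cor:dichotomy}
For an ergodic action of $G$ on $X$, exactly one of the following holds.

{\rm (i)} The measure class contains a $G$-invariant probability measure.

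{\rm (ii)} There is a factor map from $X$ to $\Gr_k$ or to $\Gr_k^*$ for some $k\ge1$.

In case {\rm(ii)}, every $K$-invariant probability measure $\mu$ in the class satisfies
\begin{equation}
\int_X g'(\xi)^{1/2}\,d\mu(\xi)\le\det(\cosh R)^{-1/2},\qquad g=e^R\kappa.
\label{eq:gap}
\end{equation}
The standard Gaussian measure on $\R^\infty$ gives equality.
\end{corollary}

For $g\in G_\fin$, let $g^{(j)}=\begin{pmatrix}1_j&0\\0&g\end{pmatrix}$ be its shift by $j$ coordinates. Call an action {\it local} if $g^{(j)}f\to f$ in measure for all $g\in G_\fin$ and $f\in L^\infty(X)$.

\begin{corollary}
\label{cor:local}
{\rm a)} Every ergodic local action is isomorphic to $L\backslash\Gamma_C$ for some $C$ and some closed subgroup $L\subset\OO_C$.

{\rm b)} Consider a probability measure on the space of all infinite tensors $t^{i_1\dots i_a}_{j_1\dots j_b}$ of a fixed type. Suppose that the natural action of $G_\fin$ is non-singular and extends to an ergodic action of $G$. Then, for some $C$, the measure is the distribution of a linear combination, with constant coefficients, of tensor products of rows of $z\in\Gamma_C$ and Kronecker symbols.
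\end{corollary}

\punct{Earlier work.}
The finite-dimensional prototype is due to Nevo and Zimmer. For a simple Lie group of higher rank, an ergodic stationary measure is either invariant or has a flag variety as a factor \cite{NZ2}. Under a mixing hypothesis, the space is a measure preserving extension of a flag variety \cite{NZ1}. Here neither stationarity nor mixing is assumed, and the proof is different.

Nessonov \cite{Nes2} showed that a non-singular action of the full symmetric group has an equivalent $\sigma$-finite invariant measure. Tsankov \cite{Tsa} extended this to Roelcke precompact non-archimedean groups. Our preliminary Proposition \ref{pr:K} takes from these works the idea of finding an invariant measure through the representation in $L^2$. We know of no earlier description of the non-singular actions of $\GLO(\infty)$.

The commuting pair $(G,L_C)$ resembles Olshanski's version of Howe duality \cite{Ols2}. The finiteness of $k+l$ is related to the finiteness of the number of parameters of spherical representations of infinite-dimensional general linear groups, see Nessonov \cite{Nes1} and Pickrell \cite{Pic}. We use no classification of representations of $G$.

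The operators of Section \ref{s:center} come from the semigroup method of Olshanski \cite{Ols2}, \cite{Ner-book}. Its version for polymorphisms is due to Neretin \cite{Ner-gauss}, \cite{Ner-train}. The notion of rank in Section \ref{s:rank} is Howe's \cite{How}.

\punct{Structure of the proof.}
We construct factors $X\to X_0\to B$. The space $B$ is the largest local factor (Section \ref{s:center}). Its points have stabilizers of bounded corank in the groups $G_n$, which produces two random subspaces of finite codimension (Section \ref{s:rank}). By property (T), large subgroups of these stabilizers have invariant probability measures on the fibers of $X\to B$. The quotient by these subgroups is $X_0$ (Section \ref{s:fibers}). Finally, we identify $X_0$ with $\cX(C,Y)$ (Section \ref{s:base}).

\section{Preliminaries}

\punct{Representations of $\OO(\infty)$.}
\label{ss:tensor}
By the theorem of Kirillov and Olshanski (\cite{Kir}, \cite{Ols1}; see \cite{Ner-book}, Chapter VIII), {\it every continuous unitary representation of $K$ is a direct sum of subrepresentations of the complexified tensor powers $\ell_2^{\otimes d}$, $d\ge0$.}

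For a finite-dimensional subspace $F\subset\ell_2$, let $K_F$ be its pointwise stabilizer, and put $K_n=K_{\R^n}$. Let $P_F$ be the projection onto the $K_F$-fixed vectors. In particular, $P_0$ is the projection onto the $K$-fixed vectors. In $\ell_2^{\otimes d}$ the range of $P_F$ is $F^{\otimes d}$. Hence, in every representation,
\begin{equation}
P_{\R^n}\to1\ \text{strongly},\qquad P_FP_{F_1}=P_0\ \text{ for } F\perp F_1.
\label{eq:PP}
\end{equation}

We also use classical invariant theory \cite{Wey}: {\it for $N>d$, the products of Kronecker symbols indexed by the pairings of $d$ positions form a basis of the $\SO(N)$-fixed tensors in $(\C^N)^{\otimes d}$.}

\punct{Rotatable sequences.}
\label{ss:Freedman}
The following theorem is due to Freedman \cite{Fre} and, for vectors, to Dawid \cite{Daw}.

{\it Let $a_1,a_2,\dots$ be random vectors in $\R^d$, $d\le\infty$. Suppose that for each $n$ the joint distribution is invariant under the substitutions $a_i\mapsto\sum_j\kappa_{ij}a_j$, $\kappa\in\OO(n)$. Then the entrywise limit $\Lambda=\lim\frac1n\sum_{i\le n}a_ia_i^t$ exists a.s. Conditionally on $\Lambda$, the vectors $a_i$ are independent and have the Gaussian distribution $N(0,\Lambda)$.}

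Recall also that, by the Hewitt--Savage law, a $K_n$-invariant function on $\Gamma_C$ depends only on $z_{[n]}$. In particular, $K$ is ergodic on $\Gamma_C$.

\punct{Actions of Lie groups.}
\label{ss:Lie}
We use the following standard facts on an action of a Lie group on $(X,\mu)$.

\smallskip

(A) The action has a model in which it is an everywhere defined Borel action \cite{Mac}. An a.e.\ equivariant map to a standard Borel space with a Borel action coincides a.e.\ with a strictly equivariant map on an invariant conull set (\cite{Zim1}, Appendix B). Stabilizers of points are closed and depend measurably on the point \cite{AM}. So they are defined a.e., independently of the model.

\smallskip

(B) Given an equivariant map from $X$ to a homogeneous space, the action is induced from a stabilizer \cite{Zim2}. That is, there is a disintegration $\mu=\int\mu_q$ over the homogeneous space such that $g$ takes the class of $\mu_q$ to the class of $\mu_{qg}$, for all $g$ and $q$. In particular, the stabilizer of $q$ has a continuous unitary representation $T_q$ in $L^2(\mu_q)$.

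\smallskip

(C) A measurable map from a Lie group to a Polish group that is multiplicative for a.e.\ pair of elements coincides a.e.\ with a continuous homomorphism (\cite{Zim1}, Appendix B).

\punct{Proof of Proposition \ref{pr:Delta}.}
For $g=e^R\kappa$ put $A=e^{2R}-1=gg^t-1$. Let $x_i$ be the columns of $x$. Define the upper block of $\Delta(g,z)$ as
$$
\sum_{i,j}A_{ij}\,(x_ix_j^t-\delta_{ij}1_k)+\tr(e^{2R}-1-2R)\cdot1_k.
$$
Define the lower block in the same way, with $x$, $k$, $R$ replaced by $y$, $l$, $-R$.

The series converges in $L^2(\gamma_C)$, and its norm is at most a constant times the Hilbert--Schmidt norm of $A$. Both $A$ and the trace depend continuously on $R$. For $g\in G_\fin$ we have $\tr R=0$, and we recover (\ref{eq:Delta}). The cocycle identity is clear on $G_\fin$ and extends by continuity. \Endproof

The operator $T(g)$ for (\ref{eq:model}) is the product of the operator $T(g)$ for $\Gamma_C$ and the operator-valued function $z\mapsto T(\beta(\Delta(g,z)))$. Both are strongly continuous in $g$, so (\ref{eq:model}) is an action. For $g\in G_n$, the map $z_{[n]}\mapsto z_{[n]}g$ has Jacobian 1, which gives (\ref{eq:RN}). For other $g$ the formula follows by continuity.

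\punct{A $K$-invariant measure.}

\begin{proposition}
\label{pr:K}
Every action of $K$ has an invariant probability measure in the given class.
\end{proposition}

\Proof
Take a non-zero intertwiner $\Phi:\ell_2^{\otimes d}\to L^2(X)$. For a finite-dimensional $F$, let $\eta_F(\xi)$ be the norm of the linear form $t\mapsto(\Phi t)(\xi)$ on $F^{\otimes d}$. Then $\eta_F\in L^2$ and $T(\kappa)\eta_F=\eta_{\kappa F}$. In particular, $\eta_F$ is fixed by $K_F$. Put $A_F=\{\eta_F>0\}$.

Let $F\subset F_1$ and $\dim F\ge d$. For $\xi\in A_{F_1}$, the function $\kappa\mapsto\eta_{\kappa F}(\xi)^2$ is a polynomial on $\SO(F_1)$. It is not identically zero, since any $d$ vectors of $F_1$ lie in some $\kappa F$. So it is non-zero a.e. By the Fubini theorem, $A_{\kappa F}=A_{F_1}$ mod 0 for some $\kappa\in\SO(F_1)$. The set $A_{F_1}$ is $\SO(F_1)$-invariant, hence $A_F=A_{F_1}$.

Thus all sets $A_F$ with $\dim F\ge d$ coincide, and they have positive measure. Take two such subspaces $F\perp F_1$. By (\ref{eq:PP}),
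$$
\la P_0\eta_F,\eta_{F_1}\ra=\la\eta_F,\eta_{F_1}\ra>0.
$$
The vector $P_0\eta_F$ lies in the closed convex hull of the orbit of $\eta_F$. So it is a non-zero non-negative fixed vector.

The same argument applies to any invariant subset of positive measure. By exhaustion we get a fixed unit vector $\eta>0$. The measure $\eta^2\mu$ is invariant. \Endproof

\section{Central polymorphisms}
\label{s:center}

\punct{The operators $Z(g)$.}
Let $G$ act on $(X,\mu)$. By Proposition \ref{pr:K} we may, and do, take $\mu$ to be $K$-invariant. Then the $P_F$ are conditional expectations.

\begin{lemma}
\label{l:Z}
For $g\in G_\fin$ and $f\in L^\infty(X)$, the weak$^*$ limit
$$
Z(g)f=\lim_{j\to\infty}g^{(j)}f
$$
exists. The operator $Z(g)$ is positive and weak$^*$ continuous, and $Z(g)1=1$. It commutes with every element of $\Gms(X)$ that commutes with $g^{(j)}$ for all large $j$. In particular, it commutes with $G$ and with all operators $Z(g_1)$.
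\end{lemma}

\Proof
The elements $g^{(j)}$ with $j\ge m$ are conjugate under $K_m$. So if $f$ and $h$ are bounded and $K_m$-invariant, the integral $\int(g^{(j)}f)\,h\,d\mu$ is constant for $j\ge m$.

The derivatives of the transformations $(g^{(j)})^{-1}$ are identically distributed, hence uniformly integrable. Therefore
\begin{equation}
f_i\to0\ \text{boundedly in measure}\quad\Longrightarrow\quad\sup_j\|g^{(j)}f_i\|_1\to0.
\label{eq:UI}
\end{equation}
Approximating $f\in L^\infty$ and $h\in L^1$ with the help of (\ref{eq:PP}), we get the existence of the limit. Positivity is clear, and (\ref{eq:UI}) gives weak$^*$ continuity.

A weak$^*$ continuous operator that commutes with $g^{(j)}$ for large $j$ commutes with $Z(g)$. This applies to the transformations in the statement, in particular to $G_\fin$. It then applies to $Z(g_1)$. Commutation with $G$ follows by density. \Endproof

{\sc Remark.} In the language of \cite{Ner-gauss}, $Z(g)$ is the operator $T_0$ of the limit of the polymorphisms $g^{(j)}$. We need only the operator. \Endproof

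\punct{The local factor.}
Let $\frB\subset L^\infty(X)$ be the space of functions fixed by all $Z(g)$. The next lemma is a variant of the Choquet--Deny theorem \cite{CD}.

\begin{lemma}
\label{l:CD}
A function $f$ lies in $\frB$ if and only if $g^{(j)}f\to f$ in measure for all $g\in G_\fin$.
\end{lemma}

\Proof
Sufficiency is clear. Let $f\in\frB$ be real. Put $Z=Z(g)$ and $\phi_j=g^{(j)}f-f$. Expanding the square, we see that $\phi_j^2$ converges weakly$^*$ to
$$
\delta=Z(f^2)-f^2\ge0.
$$
Since $Z$ commutes with $G$, we have $Z\phi_j=\phi_j$. By the Jensen inequality, $Z(\phi_j^2)\ge\phi_j^2$. In the limit, $Z\delta\ge\delta$. Hence
$$
N\delta\le\sum_{i<N}Z^i\delta=Z^N(f^2)-f^2\le\|f\|_\infty^2
$$
for all $N$. So $\delta=0$ and $\int\phi_j^2\,d\mu\to0$. \Endproof

Thus $\frB$ is a $G$-invariant weak$^*$ closed $*$-subalgebra. We write $\frB=L^\infty(B)$, where $B$ is a factor of $X$ with the image measure. It depends only on the class of $\mu$.

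For a weak$^*$ continuous operator $Z$ in $L^\infty$, let $Z_*$ be the predual operator in $L^1$.

\begin{lemma}
\label{l:mean}
Let $\Omega\subset L^1(X)$ be a compact set that annihilates $\frB$, and let $\epsilon>0$. There is a convex combination $Z$ of products of operators $Z(g)$ such that $\|Z_*h\|_1<\epsilon$ for all $h\in\Omega$.
\end{lemma}

\Proof
By the Hahn--Banach theorem, the annihilator of $\frB$ is the closed span of the ranges of the operators $1-Z(g)_*$. Choose a finite $\epsilon/2$-net for $\Omega$ in the algebraic span. Only finitely many $g$ occur in it. Let $Z$ be the product of the means $\frac1N\sum_{i<N}Z(g)^i$ over these $g$. The factors are commuting contractions. So $Z_*$ tends to 0 on the net as $N\to\infty$. \Endproof

From now until the end of Section \ref{s:base}, the action of $G$ on $X$ is {\it ergodic}. Let $T_B$ be the representation of $G$ in $L^2(B)$.

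\begin{lemma}
\label{l:far}
Let $f\in L^2(B)$ be $K_m$-invariant, and let $g=g_1^{(m)}$ with $g_1\in G_\fin$. Then $gf=f$ and
$$
\la T_B(g)f,f\ra=\la T_B(g)1,1\ra\,\|f\|^2.
$$
\end{lemma}

\Proof
We may assume that $f$ is bounded. The elements $g^{(j)}$ are $K_m$-conjugate to $g$, so $\|gf-f\|_1=\|g^{(j)}f-f\|_1\to0$. Thus $gf=f$. For $m=0$ this shows that $K$-invariant functions on $B$ are $G$-invariant, hence constant. So $P_0$ in $L^2(B)$ is the integral.

Now $T_B(g)f=f\cdot T_B(g)1$. The function $T_B(g)1$ is fixed by $K_F$, where $F\perp\R^m$ is the span of the coordinates on which $g$ acts. The function $|f|^2$ is fixed by $K_m$. It remains to apply (\ref{eq:PP}). \Endproof

\section{Rank and stabilizers}
\label{s:rank}

\punct{Finiteness of the rank.}
Let $E_{ij}$ be the matrix units. For a matrix $t$ with finitely many non-zero entries, put
$$
n(t)=1+\sum_{i,j}t_{ij}E_{2i-1,\,2j}.
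$$
These elements form an abelian subgroup $N\subset G_\fin$. By the spectral theorem,
$$
T_B(n(t))=\int e^{i\tr(ta^t)}\,d\Pi(a),
$$
where $\Pi$ is a projection-valued measure on the space of all infinite real matrices $a$. Linear transformations of the odd coordinates normalize $N$ and act on the rows of $a$. Those of the even coordinates act on the columns.

\begin{proposition}
\label{pr:rank}
There is $r<\infty$ such that $\Pi$ is concentrated on matrices of rank at most $r$.
\end{proposition}

\Proof
Consider the probability measure $\lambda=\la\Pi(\cdot)1,1\ra$. The vector 1 is $K$-fixed, so the rows of $a$ form a rotatable sequence. By Subsection \ref{ss:Freedman}, they are conditionally independent with distribution $N(0,\Lambda)$. The matrix $\Lambda=\Lambda(a)$ does not depend on the first row.

Let $d=\diag(2,1,1,\dots)\in G$. The spectral measure $\lambda_1$ of the vector $T_B(d)1$ is obtained from $\lambda$ by multiplying the first row by a constant $c\in\{2,\frac12\}$. If $\rk\Lambda=\infty$, then $N(0,\Lambda)$ and $N(0,c^2\Lambda)$ are mutually singular. Indeed, Gram--Schmidt orthogonalization of the coordinates gives infinitely many functionals that are independent standard Gaussian variables for $N(0,\Lambda)$, and their mean square distinguishes the two measures. This test is measurable in $\Lambda$.

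So if $\rk\Lambda=\infty$ a.s., then $\lambda\perp\lambda_1$ and $\la T_B(d)1,1\ra=0$. This is impossible, since $T_B(d)1>0$. Hence for some $r$,
$$
\alpha:=\lambda\{\rk a\le r\}>0.
$$

Let $a_J$ be any $(r+1)\times(r+1)$ submatrix. We claim that
\begin{equation}
\Pi\{\det a_J=0\}=\Pi\{\rk a\le r\}.
\label{eq:minor}
\end{equation}
Take $p$ so large that $a_J$ lies in the $p\times p$ corner. Let $\Xi$ be the set of matrices with $\det a_J=0$ whose $p\times p$ corner has rank $>r$. For each $a$, the set of $(u,v)\in\SO(p)\times\SO(p)$ with $uav\in\Xi$ is empty or is the zero set of a non-zero analytic function. So it is Haar null. By the Fubini theorem, $\Pi(u^{-1}\Xi v^{-1})=0$ for some $(u,v)$. This projection is conjugate to $\Pi(\Xi)$. Thus $\Pi(\Xi)=0$ for all large $p$, which proves (\ref{eq:minor}).

Now let $f\in L^2(B)$ be $K_m$-invariant. Choose $J$ with all row and column numbers $>m$. By Lemma \ref{l:far}, the distribution of $a_J$ under the spectral measure of $f$ is $\|f\|^2$ times its distribution under $\lambda$. By (\ref{eq:minor}),
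$$
\la\Pi\{\rk a\le r\}f,f\ra=\alpha\|f\|^2.
$$
Such $f$ are dense, so the projection $\Pi\{\rk a\le r\}$ equals $\alpha\cdot1$. Hence $\alpha=1$. \Endproof

\punct{Spectrum and stabilizers.}

\begin{lemma}
\label{l:abelian}
Let a vector group $A\simeq\R^d$ act on a space $B$, and let $A_b$ be the stabilizer of $b$. For a.e.\ $b$, the annihilator $A_b^\perp$ is contained in the support of the spectral measure of $A$ in $L^2(B)$.
\end{lemma}

\Proof
By the ergodic decomposition we may assume that the action is ergodic. Since $A$ is abelian, $A_b$ is then a.e.\ constant. Dividing by it, we get a free action of the quotient group $\bar A$. We must show that its spectrum is the whole dual group. For this it suffices to show that $T(\psi)\ne0$ for every non-zero $\psi\in L^1(\bar A)$.

Suppose $T(\psi)=0$. For a.e.\ $b$, the complex measure $\psi(t)\,t'(b)^{1/2}\,dt$ on $\bar A$ is finite. Its image under $t\mapsto bt$ vanishes on a countable generating algebra of subsets of $B$, so the image is zero. The map $t\mapsto bt$ is injective and Borel. Hence $\psi=0$. \Endproof

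\punct{Linear algebra.}
For columns $u,v\in\R^n$ write $u\otimes v=uv^t$. For a pair $q=(W^+,W^-)$ of subspaces of $\R^n$ put
$$
\frh(q)=(W^+\otimes W^-)\cap\frsl_n,\qquad H(q)=(1+W^+\otimes W^-)\cap G_n.
$$
The associative algebra $W^+\otimes W^-$ is a semidirect sum of a nilpotent ideal and the algebra of $m\times m$ matrices, where $m$ is the rank of the scalar product on $W^+\times W^-$. So $H(q)$ is a semidirect product of $\SL(m,\R)$ and a unipotent group. In particular, it is {\it connected}, with Lie algebra $\frh(q)$.

The group $G_n$ acts on pairs by
$$
qg=(g^{-1}W^+,\,g^tW^-).
$$
It has finitely many orbits, and $H(qg)=g^{-1}H(q)g$. A matrix $A$ {\it preserves} $q$ if $AW^+\subset W^+$ and $A^tW^-\subset W^-$. The algebra $\frh(q)$ preserves $q$. The {\it codimension} of $q$ is the larger of the codimensions of $W^\pm$. For a subspace $V$ we write $\frsl(V)=\frh(V,V)$ and $\SL(V)=H(V,V)$.

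\begin{lemma}
\label{l:linear}
{\rm a)} Let $V\subset W^+\cap W^-$, $\dim V\ge2$, and put $A^\pm=W^\pm\cap V^\perp$. Then $\frh(q)$ is generated by $\frsl(V)$, $A^+\otimes V$ and $V\otimes A^-$.

{\rm b)} Let $q_1$, $q_2$ have codimension $\le c$, and let $n\ge2c+2$. If $\frh(q_1)$ preserves $q_2$, then $W_1^\pm\subset W_2^\pm$.

{\rm c)} Let a Lie subalgebra $\frs\subset\frsl_n$ contain $\frsl(V)$, where $\dim V\ge3$. Then there is a pair $q$ with $W^\pm\supset V$ such that $\frh(q)\subset\frs$ and $\frs$ preserves $q$.
\end{lemma}

\Proof
a) For $a^\pm\in A^\pm$ and a unit vector $v\in V$,
$$
[a^+\otimes v,\ v\otimes a^-]=a^+\otimes a^--\la a^+,a^-\ra\,v\otimes v.
$$
Together with the three given subspaces, these matrices span $\frh(q)$.

b) Let $u\in W_1^+$. The space $W_1^-\cap u^\perp$ has dimension at least $n-c-1>c$, so it is not orthogonal to $W_2^+$. Choose $v$ in it and $w\in W_2^+$ with $\la v,w\ra=1$. Then $u\otimes v\in\frh(q_1)$ and $u=(u\otimes v)w\in W_2^+$. For the sign minus, transpose.

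c) Decompose $\frs$ into isotypic components under $\frsl(V)$. The adjoint, standard, dual and trivial modules are pairwise non-isomorphic and absolutely irreducible. So
$$
\frs=\frsl(V)\oplus(A^+\otimes V)\oplus(V\otimes A^-)\oplus\mathfrak c,
$$
where $A^\pm\subset V^\perp$, and $\mathfrak c$ consists of matrices that are scalar on $V$ and preserve $V^\perp$. Put $W^\pm=V\oplus A^\pm$. By a), $\frh(q)\subset\frs$. The first three summands preserve $q$. So does $\mathfrak c$, since it normalizes $A^+\otimes V$ and $V\otimes A^-$. \Endproof

\punct{Stabilizers in $B$.}
From now on, $n$ is even and $n\ge n_0:=8r+4$. Let $\frs_n(b)$ be the Lie algebra of the stabilizer of $b\in B$ in $G_n$.

\begin{proposition}
\label{pr:core}
For a.e.\ $b$ there is a unique pair $q_n(b)=(W_n^+,W_n^-)$ of codimension $\le4r$ that is preserved by $\frs_n(b)$ and satisfies $\frh(q_n(b))\subset\frs_n(b)$. The map $q_n$ is measurable and $G_n$-equivariant. For $n<n_1$ we have $W_n^\pm=W_{n_1}^\pm\cap\R^n$.
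\end{proposition}

\Proof
Let $F_1$, $F_2\subset\R^n$ be spanned by the odd and by the even basis vectors. The group $N\cap G_n$ has Lie algebra $\frn=F_1\otimes F_2$. By Proposition \ref{pr:rank} and Lemma \ref{l:abelian}, the annihilator of the stabilizer of $b$ in this group consists of matrices of rank $\le r$. A closed subgroup of a vector space is Zariski dense in its linear span. So the linear space $(\frs_n(b)\cap\frn)^\perp$ also consists of matrices of rank $\le r$.

We now use an argument of Flanders \cite{Fla}. Let $a$ have maximal rank $\rho$ in this linear space, and choose bases in which $a=\begin{pmatrix}1_\rho&0\\0&0\end{pmatrix}$. For any $a_1$ in the space, the minors of order $\rho+1$ of $\tau a+a_1$ vanish for all $\tau$. Their coefficients at $\tau^\rho$ show that the lower right block of $a_1$ is zero. Hence $\frs_n(b)\supset U_1\otimes U_2$, where $U_i\subset F_i$ have codimension $\le r$.

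The transposed group is conjugate to $N\cap G_n$ by an element of $K$, so the same conclusion holds for it. Intersecting the subspaces, we get $U_i\subset F_i$ of codimension $\le2r$ with
$$
\frs_n(b)\supset U_1\otimes U_2+U_2\otimes U_1.
$$
These matrices generate $\frsl(U_1\oplus U_2)$. Lemma \ref{l:linear}.c gives the existence of $q_n(b)$, and Lemma \ref{l:linear}.b gives uniqueness.

The defining conditions are Borel, so uniqueness implies measurability and equivariance. Finally, $\frs_n=\frs_{n_1}\cap\frsl_n$ a.e. So the pair $W_{n_1}^\pm\cap\R^n$ satisfies the defining conditions at level $n$. \Endproof

We regard $q_n$ also as a function on $X$. For $j\ge n$, the elements $g^{(j)}$ commute with $G_n$. Hence they preserve $\frs_n$ and $q_n$.

\section{Invariant measures on the fibers}
\label{s:fibers}

\punct{The groups $\cH_n$.}
Take a Borel model for the action of $G_n$ on $X$, and disintegrate $\mu$ over $q_n$ as in Subsection \ref{ss:Lie}(B), separately over each orbit. Then $L^2(X)=\int^\oplus L^2(\mu_q)$.

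For a Borel function $q\mapsto h(q)\in H(q)$, define
$$
\wh h:\ \xi\mapsto\xi\cdot h(q_n(\xi)).
$$
This transformation preserves each fiber of $q_n$ and is non-singular on it. So $\wh h\in\Gms(X)$, and $T(\wh h)=\int^\oplus T_q(h(q))$.

Let $\cH_n$ be the group of all transformations $\wh h$. Proposition \ref{pr:core} gives the following properties.

\smallskip

--- The groups $\cH_n$ increase with $n$, and $G_n$ normalizes $\cH_n$.

--- The group $\cH_n$ commutes with $g^{(j)}$ for $j\ge n$. By Lemma \ref{l:Z}, it commutes with all $Z(g)$.

--- The group $\cH_n$ fixes all functions in $\frB$, because the connected group $H(q_n(b))$ fixes $b$.

\smallskip

For each pair $q$ in $\R^{n_0}$ of codimension $\le4r$, choose in a Borel way an orthonormal triple in $W^+\cap W^-$. Let $V(q)$ be its span. The isomorphisms $\SL(3,\R)\simeq\SL(V(q))\subset H(q)$ define a homomorphism
$$
\iota:\SL(3,\R)\to\cH_{n_0}.
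$$
It is continuous as a map to $\Gms(X)$, since $T\circ\iota$ is a direct integral of continuous representations. Let $\cK\subset L^2(X)$ be the space of vectors fixed by $T\circ\iota$.

\punct{Fixed vectors.}

\begin{lemma}
\label{l:Mautner}
For every $n$, the space $\cK$ is the space of all $\cH_n$-fixed vectors. Consequently, $\cK$ is $G$-invariant.
\end{lemma}

\Proof
Let $f\in\cK$, and decompose $f=\int^\oplus f_q$ over $q=q_n$. For a.e.\ $q$, the vector $f_q$ is fixed by $\SL(V)$, where $V\subset W^+\cap W^-$ is the chosen three-dimensional subspace.

Let $a\in W^+\cap V^\perp$ and $v\in V$. The element $1+a\otimes v\in H(q)$ has $\SL(V)$-conjugates tending to 1. So it fixes $f_q$ (the Mautner lemma, see \cite{BHV}, Section 1.4). The same holds for $1+v\otimes a$ with $a\in W^-\cap V^\perp$. By Lemma \ref{l:linear}.a, $f_q$ is fixed by $H(q)$. Thus $f$ is fixed by $\cH_n$. The converse inclusion is clear.

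It follows that $\cK$ is invariant under every $G_n$, hence under $G$. \Endproof

\begin{lemma}
\label{l:T}
$\cK\ne0$.
\end{lemma}

\Proof
For $\phi\in\Gms(X)$, let $\phi_*$ be the corresponding operator on densities in $L^1(X)$. Let $Q\subset\SL(3,\R)$ be compact and let $\epsilon>0$. The functions $\iota(h)_*1-1$, $h\in Q$, form a compact subset of $L^1$. It annihilates $\frB$, because $\iota(h)$ fixes $\frB$.

Take $Z$ from Lemma \ref{l:mean}, and let $\rho=Z_*1$. This is a probability density. Since $Z$ commutes with $\iota(h)$,
$$
\bigl\|T(\iota(h))^{-1}\sqrt\rho-\sqrt\rho\,\bigr\|_2^2\le\|\iota(h)_*\rho-\rho\|_1=\bigl\|Z_*(\iota(h)_*1-1)\bigr\|_1<\epsilon
$$
for all $h\in Q$. So $T\circ\iota$ has almost invariant vectors. The group $\SL(3,\R)$ has Kazhdan's property (T), see \cite{BHV}, Section 1.4. Therefore there is a non-zero fixed vector. \Endproof

\punct{The factor $X_0$.}
Let $X_0$ be the quotient of $X$ defined by the $\sigma$-algebra of $\iota(\SL(3,\R))$-invariant sets.

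\begin{proposition}
\label{pr:X0}
The space $X_0$ is a $G$-factor of $X$ lying over $B$. There is a $K$-invariant probability measure in the class of $\mu$ for which all derivatives $g'$ are functions on $X_0$. For a.e.\ $\xi\in X_0$, the stabilizer of $\xi$ in $G_n$ contains $H(q_n(\xi))$.
\end{proposition}

\Proof
If $f\in\cK$, then $|f|\in\cK$. Summing the absolute values of a countable dense family with small positive weights, we get $\eta\in\cK$ with the largest possible support. This support is $G$-invariant and non-null, so $\eta>0$ a.e. The vector $P_0\eta$ is also strictly positive and lies in $\cK$. So we may assume that $\eta$ is a $K$-fixed unit vector.

Replace $\mu$ by $\eta^2\mu$. Now $K$ and all $\cH_n$ preserve $\mu$, and $\cK=L^2(X_0)$. By Lemma \ref{l:Mautner}, the function $\sqrt{g'}=T(g)1$ lies in $L^2(X_0)$. For $f\in L^\infty(X_0)$, the function $gf=T(g)f/T(g)1$ is again a function on $X_0$. This proves the first two statements.

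The group $\cH_n$ acts trivially on $X_0$. Choose countably many Borel functions $h_i(q)$ whose values are dense in $H(q)$ for each $q$. Almost every $\xi\in X_0$ is fixed by all $h_i(q_n(\xi))$, and its stabilizer is closed. \Endproof

Thus $X$ is a measure preserving extension of $X_0$. We keep the new measure $\mu$. To prove Theorem \ref{th:main}, it remains to identify $X_0$.

\section{Description of the base}
\label{s:base}

\punct{Gaussian frames.}
For $\xi\in X_0$, let $W^\pm(\xi)=\bigcup_nW_n^\pm(\xi)$. These are subspaces of codimension $\le4r$ in the space of finitely supported columns, and they depend on $\xi$ in a $G_\fin$-equivariant way. By ergodicity their codimensions are constant. Denote them by $k$ and $l$.

With probability tending to 1, the subspace $W_n^+$ has codimension $k$ in $\R^n$. On this event it is uniformly distributed, since $\mu$ is $\SO(n)$-invariant. The kernel of a standard Gaussian $k\times n$ matrix is also uniformly distributed. Intersecting with a fixed $\R^m$ and letting $n\to\infty$, we see that $W^+$ is distributed as $\ker x$, where $x$ is a standard Gaussian $k\times\infty$ matrix.

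We have $\frac1nx_{[n]}x_{[n]}^t\to1$ a.s. With this normalization, $\ker x$ determines $x$ up to a left factor from $\OO(k)$. So $W^+$ defines a map $X_0\to\Gr_k$. In the same way, $W^-$ defines a map $X_0\to\Gr_l^*$. These maps commute with $G_\fin$, hence with $G$ by continuity.

Pull back the two principal bundles over $\Gr_k$ and $\Gr^*_l$. We get a principal $\OO(k)\times\OO(l)$-bundle over $X_0$. Its points are the triples $(\xi,x,y)$ with normalized $x$, $y$ such that $\ker x=W^+(\xi)$ and $\ker y=W^-(\xi)$. Equip the fibers with the Haar measure. The group $G$ acts on the bundle by $(\xi,z)\mapsto(\xi g,zg)$, and $K$ preserves the measure.

The columns of $z$ form a rotatable sequence. So the limit
$$
\lim_{n\to\infty}\tfrac1n\,x_{[n]}y_{[n]}^t
$$
exists a.e. It is invariant under $G_\fin$, hence under $G$. Its $\OO(k)\times\OO(l)$-orbit is a $G$-invariant function on $X_0$, and therefore is constant. Fix a matrix $C$ in this orbit.

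The triples for which the limit equals $C$ form a $G$-invariant principal $\OO_C$-subbundle $\wt X$. Equip its fibers with the Haar measure of $\OO_C$. Then $G\times\OO_C$ acts on $\wt X$, the group $K\times\OO_C$ preserves the measure, and
$$
X_0=\OO_C\backslash\wt X.
$$

By Subsection \ref{ss:Freedman}, the columns of $z$ on $\wt X$ are independent with distribution $N(0,\Sigma)$. Suppose $\Sigma$ is degenerate. Then the first columns satisfy $u^tx_1=v^ty_1$ a.e., for some non-zero $u$, $v$. Applying the non-singular transformation $\diag(2,\frac12,1,\dots)$, we get $2u^tx_1=\frac12v^ty_1$ a.e. So $u^tx_1=0$, which is false. Thus $\|C\|<1$, and $z:\wt X\to\Gamma_C$ is a factor map.

An element $g\in G_n$ fixes $z_{[n]}$ if and only if $g-1\in\ker x_{[n]}\otimes\ker y_{[n]}$, that is, $g\in H(q_n)$. By Proposition \ref{pr:X0},
\begin{equation}
\text{\it a.e.\ point of $\wt X$ has the same stabilizer in $G_n$ as its matrix $z_{[n]}$.}
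\label{eq:stab}
\end{equation}

\punct{Splitting.}
Let $\omega:\wt X\to(Y,\nu)$ be the quotient defined by the $\sigma$-algebra of $K$-invariant sets.

\begin{lemma}
\label{l:split}
The map $(z,\omega)$ is an isomorphism of $\wt X$ onto $(\Gamma_C\times Y,\gamma_C\times\nu)$.
\end{lemma}

\Proof
Restrict the measure of $\wt X$ to a $K$-invariant set. Its image under $z$ is $K$-invariant and absolutely continuous, so it is a multiple of $\gamma_C$. Thus $z$ and $\omega$ are independent.

By Subsection \ref{ss:tensor}, it remains to show that the range of any $K$-intertwiner $\Phi:\ell_2^{\otimes d}\to L^2(\wt X)$ consists of functions of $(z,\omega)$. The restriction of $\Phi$ to $(\R^n)^{\otimes d}$ is an $\SO(n)$-equivariant function $\Phi_n:\wt X\to(\C^n)^{\otimes d}$. By (\ref{eq:stab}), its value at a.e.\ point is fixed by the group $\SO(\ker z_{[n]})$.

Let $n-k-l>d$. Decompose $\R^n$ into the row space of $z_{[n]}$ and its complement $\ker z_{[n]}$. By invariant theory, the fixed tensors have the following basis: join some of the $d$ positions in pairs, put the projection onto $\ker z_{[n]}$ in each pair, and put rows of $z_{[n]}$ in the remaining positions. Replacing the projection by the Kronecker symbol of $\R^n$ is a unitriangular change of basis.

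Expand $\Phi_n$ in the new basis. By uniqueness of the expansion, the coefficients are $\SO(n)$-invariant functions. They do not depend on $n$, because the basis at a higher level restricts to the basis at level $n$. So they are $K$-invariant, i.e., they are functions of $\omega$. \Endproof

\punct{Orbits of $G_n$.}
If $k=l=0$, then (\ref{eq:stab}) says that $G$ acts trivially on $X_0$. So $X_0$ is a point, and Theorem \ref{th:main} is proved. Assume $k+l>0$ and $n>k+l$.

Let $D_n$ be the set of $(k+l)\times n$ matrices $z$ with $\rk x=k$ and $\rk y=l$. Put $p(z)=xy^t$, and let
$$
\cD=\{(M,s):\ s\in S,\ M>0,\ M+s>0\}.
$$
Here $M$ is a symmetric matrix of order $k+l$, and the inequalities mean positive definiteness.

\begin{lemma}
\label{l:orbits}
The orbits of $G_n$ on $D_n$ are the fibers of $p$. The map
$$(g,z)\mapsto\bigl(M(z),\Delta(g,z)\bigr)$$
takes the product of the Haar and Lebesgue measure classes to the Lebesgue class on $\cD$.
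\end{lemma}

\Proof
A point of $D_n$ is a factorization of $p$ into an injection $y^t:\R^l\to\R^n$ and a surjection $x:\R^n\to\R^k$. Two such factorizations are $\GL(n,\R)$-equivalent: match the two injections, extend the matching to the kernels of the surjections, and then extend it to complements. The stabilizer in $\GL(n,\R)$ contains the matrices $1+\tau\,u\otimes u$ with $u\in\ker z$, which have arbitrary determinant. This proves the first claim.

The map $p$ is a submersion on $D_n$. So $(g,z)\mapsto(z,zg)$ is a surjective submersion onto the manifold of pairs $(z,z_1)$ with $p(z)=p(z_1)$. For a.e.\ $(g,z)$, both $z$ and $zg$ have rank $k+l$. On matrices of this rank, $M$ is a submersion onto the cone of positive definite matrices. The condition $p(z)=p(z_1)$ means that $M(z_1)-M(z)\in S$. Hence our map, restricted to an open conull set, is a surjective submersion onto $\cD$. \Endproof

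\punct{Calculation of the cocycle.}
By Lemma \ref{l:split}, the action on $\wt X$ has the form
$$
(z,\omega)g=(zg,\ c(g,z)\,\omega),\qquad c(g,z)\in\Gms(Y).
$$
Here $c(g_1g_2,z)=c(g_2,zg_1)\,c(g_1,z)$ for a.e.\ $z$, and $c(\kappa,z)=1$ for $\kappa\in K$. Using a Borel model, we take $c$ to be jointly measurable on $G_n\times\Gamma_C$. An element $g\in G_n$ commutes with $K_n$, so $c(g,z)$ depends only on $z_{[n]}$. For a fixed $n$ we write $z$ instead of $z_{[n]}$.

\smallskip

{\it Step 1. The cocycle is a coboundary on $G_n$.}
By (\ref{eq:stab}), the image of a point of $\wt X$ under $g$ is determined by the point and the matrix $zg$. Therefore
$$
c(g,z)=\bar c(z,zg)\quad\text{for a.e.\ $(g,z)$},
$$
where $\bar c$ is a measurable function on pairs with $p(z)=p(z_1)$.

Choose a Borel map $z\mapsto z^\circ$ that selects one point in each $G_n$-orbit. The cocycle identity gives
$$
\bar c(z,z^\circ h)=\bar c(zg,z^\circ h)\,c(g,z)\quad\text{for a.e.\ $(h,g,z)\in G_n\times G_n\times D_n$}.
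$$
Fix a typical $h$ and put $\theta_n(z)=\bar c(z,z^\circ h)^{-1}$. Then
\begin{equation}
c(g,z)=\theta_n(zg)\,\theta_n(z)^{-1}\quad\text{for a.e.\ $z$}.
\label{eq:cob}
\end{equation}
This holds for a.e.\ $g\in G_n$. The set of $g$ satisfying (\ref{eq:cob}) is closed under products, so it is all of $G_n$.

Taking $g\in\SO(n)$, we see that $\theta_n$ is $\SO(n)$-invariant. So it is a function of $M=M(z)$. Thus
$$
c(g,z)=F_n\bigl(M(z),\Delta(g,z)\bigr),\qquad F_n(M,s):=\theta_n(M+s)\,\theta_n(M)^{-1}.
$$

{\it Step 2. The function $F_n$ does not depend on $M$.}
Regard $g\in G_n$ as an element of $G_{2n}$. We have $M(z_{[2n]})=M(z_{[n]})+M_1$. The matrix $M_1$ is independent of $z_{[n]}$, and its distribution is equivalent to the Lebesgue measure on the cone $\mathcal P$ of positive definite matrices. By (\ref{eq:cob}) and Lemma \ref{l:orbits},
\begin{equation}
F_n(M,s)=F_{2n}(M+M_1,s)\quad\text{for a.e.\ $(M,s)\in\cD$ and $M_1\in\mathcal P$}.
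\label{eq:shift}
\end{equation}
Fix a typical $s$. For a.e.\ $M$, the function $F_{2n}(\cdot,s)$ equals $F_n(M,s)$ a.e.\ on the cone $M+\mathcal P$. Any two such cones have a non-empty open intersection. Hence $F_n(M,s)=\beta(s)$ a.e., for a measurable function $\beta:S\to\Gms(Y)$. By (\ref{eq:shift}), the same function $\beta$ is obtained at the levels $2n$, $4n,\dots$.

\smallskip

{\it Step 3. The function $\beta$ is an action of $S$.}
By definition,
$$
F_n(M+s,s_1)\,F_n(M,s)=F_n(M,s+s_1).
$$
For any $s$, $s_1$, all three terms are defined on a non-empty open set of matrices $M$. So $\beta(s_1)\beta(s)=\beta(s+s_1)$ a.e. By Subsection \ref{ss:Lie}(C), we may take $\beta$ to be a continuous homomorphism.

\punct{End of the proof of Theorem \ref{th:main}.}
We have $c(g,z)=\beta(\Delta(g,z))$ for a.e.\ $(g,z)\in G_n\times\Gamma_C$, for arbitrarily large $n$. So the action on $\wt X$ and the action (\ref{eq:model}) agree on a dense subset of $G$. By continuity they coincide.

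The group $\OO_C$ commutes with $K$. Hence it acts on $Y$, and its action on $\wt X=\Gamma_C\times Y$ is diagonal. It also commutes with $G$, and $\Delta(g,oz)=o\Delta(g,z)o^t$. With Lemma \ref{l:orbits}, this gives
$$
o\,\beta(s)\,o^{-1}=\beta(oso^t)
$$
for a.e.\ $s$, hence for all $s$. Thus $Y$ is an $L_C$-space and $X_0=\cX(C,Y)$.

An $L_C$-invariant subset of $Y$ gives a $G$-invariant subset of $X_0$, so $Y$ is ergodic. Proposition \ref{pr:X0} completes the proof. \Endproof

\section{Uniqueness and corollaries}

\punct{Proof of Theorem \ref{th:unique}.}
Let $X\to X_0=\cX(C,Y)$ be the factor constructed above. Let $X\to X_1=\cX(C_1,Y_1)$ be any presentation of $X$ as a measure preserving extension. On $X_1$ we have the pairs $q_n^1=(\ker x_{[n]},\ker y_{[n]})$. We first show that $q_n^1=q_n$ a.e.\ on $X$, for large $n$.

Bounded functions of $q_n^1$ are fixed by $g^{(j)}$ for $j\ge n$, so they lie in $\frB$. Thus $q_n^1$ is a $G_n$-equivariant function on $B$. It is therefore preserved by $\frh(q_n)$. By Lemma \ref{l:linear}.b, the subspaces of $q_n$ are contained in those of $q_n^1$.

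Conversely, (\ref{eq:Delta}) and (\ref{eq:model}) show that a.e.\ $\xi_1\in X_1$ is fixed by the group $H(q_n^1(\xi_1))$. The conditional measures of $X\to X_1$ are equivariant. By Subsection \ref{ss:Lie}(A), this group preserves the conditional measure over $\xi_1$. So it preserves the image of this measure under $q_n$, which is a probability measure on a product of Grassmannians.

Every orbit of a unipotent one-parameter group on a Grassmannian converges to a fixed point, because it is polynomial in Pl\"ucker coordinates. By Poincar\'e recurrence, an invariant probability measure is concentrated on fixed points. By Lemma \ref{l:linear}.a, the group $H(q_n^1)$ is generated by finitely many such one-parameter groups. Hence it fixes $q_n$ a.e., and Lemma \ref{l:linear}.b gives the reverse inclusion.

\smallskip

a) The numbers $k$, $l$ and the $\OO(k)\times\OO(l)$-orbit of $C$ were read off from the pairs $q_n$. So they are the same for $C_1$.

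\smallskip

b) Let $C_1=C$. The groups $\cH_n$ act trivially on $X_1$, so the map $X\to X_1$ factors through $X_0$. The bundle of frames over $X_1$ is $\Gamma_C\times Y_1$, and $\wt X$ is its pullback. We get a $G\times\OO_C$-equivariant map $\Gamma_C\times Y\to\Gamma_C\times Y_1$ that preserves $z$. Its second component is $K$-invariant, so it is a map $Y\to Y_1$. This map commutes with $\OO_C$ and with a.e.\ transformation $\beta(\Delta(g,z))$. By Lemma \ref{l:orbits}, it commutes with $L_C$.

\smallskip

c) A $G$-invariant function on $\cX(C,Y)$ is $K$-invariant. So it is an $\OO_C$-invariant function on $Y$. By Lemma \ref{l:orbits}, it is $S$-invariant. Conversely, an $L_C$-invariant function on $Y$ is a $G$-invariant function on $\cX(C,Y)$. This proves the first claim.

For the second, apply b) to the identity map of $X=\cX(C,Y_1)$. Then $X_0=X$, and the map $Y\to Y_1$ is an isomorphism. So $Y_1$ is determined by the action. The converse is clear. \Endproof

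\punct{Proof of Corollary \ref{cor:dichotomy}.}
If $k=l=0$, then $X$ is a measure preserving extension of a point, and (i) holds. Otherwise $\cX(C,Y)$ maps onto $\Gr_k$ with $k\ge1$ or onto $\Gr_l^*$ with $l\ge1$, and (ii) holds.

Suppose (ii) holds, and let $\mu$ be a $K$-invariant probability measure in the class. The group $K$ is ergodic on the Grassmannian, so the image of $\mu$ is the Gaussian measure. The derivative on a factor is the conditional expectation of $g'$. By the Jensen inequality, the integral in (\ref{eq:gap}) does not exceed the same integral for the Grassmannian.

To compute the latter, diagonalize $R$. The integral of the geometric mean of the densities of $N(0,1)$ and $N(0,e^{2\tau})$ is $(\cosh\tau)^{-1/2}$. So we get $\det(\cosh R)^{-k/2}$. This proves (\ref{eq:gap}) and the statement on equality. It also shows that (ii) excludes (i). \Endproof

\punct{Proof of Corollary \ref{cor:local}.}
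a) For a local action, $X=B$. Hence $X=X_0=\cX(C,Y)$. The $\sigma$-algebra of $\wt X$ is generated by $X$ and the entries of $z$. Lemma \ref{l:CD} does not use ergodicity, and it shows that the action on $\wt X$ is also local.

For $f\in L^\infty(Y)$ and $g\in G_\fin$ we have $\|gf-f\|_1=\|g^{(j)}f-f\|_1\to0$. So $f$ is $G$-invariant. By Lemma \ref{l:orbits}, $S$ acts trivially on $Y$. Thus $Y$ is an ergodic space of the compact group $\OO_C$. It has the form $\OO_C/L$, and $X=L\backslash\Gamma_C$.

b) Each coordinate of a tensor is fixed by $g^{(j)}$ for large $j$, so the action is local. By a), the tensor is an equivariant function of $z\in\Gamma_C$. Its components with indices $\le n$ form an $\SO(n)$-equivariant function. The expansion in the proof of Lemma \ref{l:split} uses only this equivariance, so it applies. Its coefficients are $K$-invariant functions on $\Gamma_C$, i.e., constants. \Endproof

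\end{document}
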